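\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\opt}{\operatorname{opt}}

\title{A Short Proof of the Performance Guarantee\\ for Guarding Vision-Stable Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The art gallery problem asks for a smallest set of points that together see a given simple polygon $P$.
Hengeveld and Miltzow call $P$ \emph{vision-stable} for an angle $\delta$ if it makes no difference to the optimum whether the guards gain or lose an angle of $\delta$ at the reflex vertices.
Their main theorem is that polynomial preprocessing and a single integer program suffice either to guard $P$ optimally or to refute its vision-stability.

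We give a short, self-contained proof of this theorem.
Its core is a connectedness argument: visibility between two faces of a suitable line arrangement is all-or-nothing, unless the faces lie in opposite narrow wedges at a reflex vertex that sees both.
Counting the exceptional pairs once as visible and once as invisible gives two unweighted set cover instances, whose optima lie between the enhanced and the diminished optimum.
The algorithm tests visibility only between points.
The same tools reduce the size of the candidate set from $O(r^4/\delta^2)$ to $O(r^2/\delta^2)$, where $r$ is the number of reflex vertices.
\end{abstract}

\section{Introduction}

Exact solvers for the art gallery problem replace the polygon by finitely many \emph{candidates} and \emph{witnesses}, and pass the resulting set cover instance to an integer programming solver.
This works well in experiments, but it is hard to prove that the finite instance has the right answer.
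Hengeveld and Miltzow~\cite{HM} gave such a proof under an assumption that they call vision-stability.
In this paper, we show that their guarantee follows from a few lines of plane geometry.

\paragraph*{Related work.}
Let us begin with the obstacles.
Optimal guards may need irrational coordinates~\cite{AAM17,MM}, and the problem is $\exists\mathbb{R}$-complete~\cite{AAM22}.
Thus an exact discretization of polynomial size is not expected without some assumption.
Practical algorithms, such as those of Kr\"oller et al.~\cite{KBFS} and Tozoni et al.~\cite{TRS}, refine a lower and an upper bound until the two meet, which need not happen.

On the theoretical side, Ghosh~\cite{Ghosh} discretized vertex guarding by cutting the polygon along lines through pairs of vertices.
Bonnet and Miltzow~\cite{BM} bounded the visibility that is lost when a guard is replaced by nearby grid points, and obtained an approximation algorithm for point guards under general position assumptions.
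Das et al.~\cite{DFKM} approximate a different, robust notion of guarding.
For the exact guarantee under vision-stability, the only proof we know is the original one~\cite{HM}.

\paragraph*{Vision-stability.}
An \emph{enhanced} guard sees an extra angle of $\delta$ behind reflex vertices, and a \emph{diminished} guard loses this angle.
We write $\opt(P,\delta)$ and $\opt(P,-\delta)$ for the numbers of such guards needed, and $\opt$ for the ordinary optimum.
The polygon has \emph{vision-stability} $\delta$ if $\opt(P,\delta)=\opt(P,-\delta)$.
Section~\ref{sub:def} gives the formal definition.
Throughout, $P$ is a closed simple polygon with $n$ vertices, $r\ge 1$ of which are reflex, and $0<\delta\le 2\pi$.
(If $r=0$, any one point guards $P$.)

\paragraph*{Discretization.}
The first result of~\cite{HM} is a set of $O(r^4/\delta^2)$ candidates that contains an optimal solution whenever $P$ has vision-stability $\delta$.
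Meijer and Miltzow~\cite{MM} ask for improvements of this scheme.
We obtain a smaller set.

\begin{restatable}[Candidate Set]{theorem}{Candidates}\label{thm:candidates}
Given $P$ and $\delta$, one can compute in polynomial time on a real RAM a set of $O(r^2/\delta^2)$ points that contains a guard set of size at most $\opt(P,-\delta)$.
If $P$ has vision-stability $\delta$, this guard set is optimal.
\end{restatable}

\paragraph*{One-shot algorithm.}
A candidate set does not tell us whether the suggested $\delta$ was right.
The main theorem of~\cite{HM} provides an algorithm whose answer can be trusted on every input.
Reproving it is our main purpose.

\begin{restatable}[One-Shot Algorithm]{theorem}{OneShot}\label{thm:oneshot}
There is an algorithm that, given $P$ and $\delta$, spends
\[
O\Big(\big(r^8+\tfrac{r^4}{\delta^4}\big)\log n+n\log n\Big)
\;\subseteq\;
O\Big(\tfrac{r^8}{\delta^4}\log n+n\log n\Big)
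\]
time on a real RAM and solves exactly one integer program.
It either returns an optimal guard set or correctly reports that $P$ does not have vision-stability $\delta$.
\end{restatable}

The integer program has $O(r^4+r^2/\delta^2)$ binary variables and constraints.
Solving it by exhaustive search recovers another result of~\cite{HM}.

\begin{corollary}[Reflex-FPT]
For fixed $\delta$, guarding polygons with vision-stability $\delta$ is fixed-parameter tractable in the number of reflex vertices.
\end{corollary}

\paragraph*{Contribution.}
The original proof rests on the Face-Point-Replacement Lemma of~\cite{HM}.
To prove that lemma, one sets aside a degenerate case, shows in two subcases that a shortest path between two faces bends at most once, and then accounts for the angles between four rays.
The integer program built on it has points and faces as candidates, points and faces as witnesses, and three different weights.
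It also requires visibility tests for entire faces.

We replace the lemma by the observation that a nonempty, open and closed subset of a connected set is the whole set (Lemma~\ref{lem:tri}).
We draw full lines through the reflex vertices, so that wedges come in opposite pairs and no angles have to be added up.
Our integer program differs from the original one: it consists of two plain set cover instances on points, and its correctness is one chain of four inequalities (Lemma~\ref{lem:sandwich}).
We need no general position assumption.

Several ideas are inherited.
From~\cite{HM} we take the subdivision by evenly spread directions at reflex vertices and by lines through pairs of them, the use of whole faces to certify a lower bound, and the observation that a reflex vertex sees such a face entirely or not at all (reproved as Lemma~\ref{lem:wedge}).
Comparing two discrete bounds is the approach of~\cite{KBFS,TRS}.
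Lemma~\ref{lem:convex}(a) is a special case of the Tietze--Nakajima theorem, see~\cite{Tietze}, and we include its proof.
The argument for Theorem~\ref{thm:candidates} is in the spirit of the ``limited blocking'' of~\cite{BM}.
We do not revisit the iterative algorithm or the chord-visibility width of~\cite{HM}.

\paragraph*{Future research.}
Theorem~\ref{thm:candidates} does without the lines through pairs of reflex vertices, but our certificate of optimality uses them.
Is there an integer program with $O(r^2/\delta^2)$ variables that achieves the guarantee of Theorem~\ref{thm:oneshot}?

\section{Vision Stability}\label{sec:stability}

In this section, we recall the definition, subdivide the polygon, and describe the visibility between two faces of the subdivision.

\subsection{Definition}\label{sub:def}

Two points $p,q$ \emph{see} each other if $\seg(p,q)\subseteq P$, and $\vis(q)$ is the set of points that $q$ sees.
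If $q$ sees a reflex vertex $v\neq q$, let
\[
A(q,v,\delta)=\{v\}\cup\{x\in\vis(v)\setminus\{v\} : \text{the angle between $v-q$ and $x-v$ is at most $\delta$}\}.
\]
Let $R(q)$ be the set of reflex vertices $v\ne q$ that $q$ sees.
The enhanced and the diminished visibility region of $q$ are
\[
\vis_\delta(q)=\vis(q)\cup\bigcup_{v\in R(q)}A(q,v,\delta),
\qquad
\vis_{-\delta}(q)=\operatorname{closure}\Big(\vis(q)\setminus\bigcup_{v\in R(q)}A(q,v,\delta)\Big).
\]
The number $\opt(P,\pm\delta)$ is the least number of points whose regions $\vis_{\pm\delta}$ cover $P$.

The definition in~\cite{HM} speaks of ``suitable'' reflex vertices, which~\cite{DFKM} reads as those that cast a shadow.
Our proofs cover both readings.
They allow $R(q)$ to be any subset of the set above, provided that it contains every $v$ behind which the ray from $q$ through $v$ enters the interior of $P$.

Since $P$ is closed, the pairs that see each other form a closed subset of $P\times P$.
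Hence $\vis_{-\delta}(q)\subseteq\vis(q)\subseteq\vis_\delta(q)$, and all three regions are closed.
In particular, finitely many such regions cover $P$ as soon as they cover a dense subset of $P$.

\subsection{Local Convexity}

The first lemma says that only reflex vertices obstruct visibility.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item[(a)] If $K$ is an open convex set without reflex vertices, then every connected component of $K\cap P$ is convex and open in $P$.
\item[(b)] If $\seg(p,q)\subseteq P$ contains no reflex vertex, then all points $p',q'\in P$ sufficiently close to $p$ and $q$, respectively, see each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every point of $K\cap P$ is the center of a disk in $K$ whose intersection with $P$ is convex.
So the components are open in $P$, and any two points $p,q$ of one component are joined by a polygonal path in $K\cap P$.
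Let $H\subseteq K$ be the convex hull of this path, and take a shortest path from $p$ to $q$ in the compact set $H\cap P$.
This set is convex near each of its points, so the path is straight everywhere.
Thus $\seg(p,q)\subseteq K\cap P$.

(b) Apply (a) to a thin open convex neighborhood of $\seg(p,q)$.
\end{proof}

\subsection{Wedges and Faces}\label{sub:faces}

Let $k=\lceil 1/\delta\rceil$.
Through every reflex vertex, we draw the $4k$ lines with directions $(k,i)$ and $(i,k)$, for integers $|i|\le k$, and the two lines supporting its edges.
Call this set of lines $L_0$.
We obtain $L$ by adding all lines through two reflex vertices.
Thus $L$ has at most
\[
m=(4k+2)r+r^2=O(r^2+r/\delta)
\]
lines.

The lines of $L$ through a reflex vertex $v$ cut the plane into open convex cones, the \emph{wedges} at $v$.
A wedge contains no reflex vertex, and its angle is at most $1/k\le\delta$ because $\arctan$ is $1$-Lipschitz.
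Its point reflection in $v$ is again a wedge, the \emph{opposite} one.

Group the points of $P$ by their position (left, right, or on) with respect to each line of $L$.
The connected components of the groups are the \emph{faces}.
They partition $P$, and a face that meets a wedge is contained in it.
A face that lies on a line of $L$ is a point or a segment, and each reflex vertex is a face of its own.
The remaining faces are called \emph{cells}.
By Lemma~\ref{lem:convex}(a), the cells are convex and open in $P$.
Their union is dense in $P$, and each cell lies in a wedge at every reflex vertex.

\begin{lemma}\label{lem:wedge}
Let $f$ be a face in a wedge $K$ at $v$. If $v$ sees one point of $f$, then it sees all of $f$.
\end{lemma}

\begin{proof}
Suppose $v$ sees $p\in f$.
Then $f\cup(\seg(v,p)\setminus\{v\})$ is a connected subset of $K\cap P$.
The component containing it is convex by Lemma~\ref{lem:convex}(a).
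Its closure is a convex subset of $P$ that contains $v$ and $f$.
\end{proof}

We say that a pair of points $(g,x)$ is \emph{grazing at} a reflex vertex $v$ if $v$ sees both points and they lie in opposite wedges at $v$, see Figure~\ref{fig:grazing}.
The pair is \emph{grazing} if this holds for some $v$.
The points of a grazing pair may or may not see each other.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!35] (0,0)--(-0.6,-1.2)--(0.6,-1.2)--cycle;
\draw[thick] (-0.6,-1.2)--(0,0)--(0.6,-1.2);
\fill[orange!30] (-4,0.6)--(-3,0.45)--(-3.2,-0.48)--(-4.2,-0.63)--cycle;
\fill[blue!18] (3,0.45)--(4.2,0.63)--(4,-0.6)--(3.1,-0.465)--cycle;
\draw[gray] (-5,0.75)--(5,-0.75);
\draw[gray] (-5,-0.75)--(5,0.75);
\draw (-3.6,-0.25)--(0,0)--(3.6,-0.25);
\draw[dashed,->] (0,0)--(5,0.347);
\fill (0,0) circle (1.5pt) node[above] {$v$};
\fill (-3.6,-0.25) circle (1.5pt) node[above] {$g$};
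\fill (3.6,-0.25) circle (1.5pt) node[right] {$x$};
\node at (-3.5,0.85) {$f$};
\node at (3.6,0.85) {$f'$};
\end{tikzpicture}
\caption{The pair $(g,x)$ is grazing at $v$. The ray from $g$ through $v$ continues in the wedge of $x$.}
\label{fig:grazing}
\end{figure}

\begin{lemma}\label{lem:grazing}
If $(g,x)$ is grazing at $v$, then $v\in R(g)$ and $x\in A(g,v,\delta)$.
\end{lemma}

\begin{proof}
Behind $v$, the ray from $g$ through $v$ runs in the wedge $K$ that contains $x$.
As $K$ has angle at most $\delta$, we get $x\in A(g,v,\delta)$.
Near $v$, the wedge $K$ avoids the boundary of $P$ and contains points of $\seg(v,x)\subseteq P$, so it lies in the interior of $P$.
Hence $v\in R(g)$ under either reading.
\end{proof}

We can now prove the key lemma.

\begin{lemma}[Trichotomy]\label{lem:tri}
A face $f$ and a cell $f'$ are related in exactly one of three ways.
\begin{description}
\item[Grazing:] All pairs in $f\times f'$ are grazing. In this case, $f'\subseteq\vis_\delta(g)$ and $f'\cap\vis_{-\delta}(g)=\emptyset$ for all $g\in f$.
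\item[Visible:] No pair in $f\times f'$ is grazing, and $f'\subseteq\vis(g)$ for all $g\in f$.
\item[Hidden:] No pair in $f\times f'$ is grazing, and $f'\cap\vis(g)=\emptyset$ for all $g\in f$.
\end{description}
\end{lemma}

\begin{proof}
Suppose that some pair is grazing at $v$.
By Lemma~\ref{lem:wedge}, all pairs are.
By Lemma~\ref{lem:grazing}, we have $v\in R(g)$ and $f'\subseteq A(g,v,\delta)$ for every $g\in f$.
So $f'$ is added to $\vis_\delta(g)$ and removed from $\vis_{-\delta}(g)$.
Taking the closure restores no point of $f'$, because $f'$ is open in $P$.

Now suppose that no pair is grazing.
If $f$ is a reflex vertex, then Lemma~\ref{lem:wedge} shows that it sees all or nothing of $f'$.
Otherwise, let $S$ be the set of pairs in $f\times f'$ that see each other.
It is closed in $f\times f'$.
Let $(g,x)\in S$.
A reflex vertex on $\seg(g,x)$ would differ from $g$ and $x$, see both, and have $x$ in one of its wedges and $g$ in the opposite one.
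As $(g,x)$ is not grazing, there is no such vertex.
By Lemma~\ref{lem:convex}(b), the set $S$ is therefore also open in $f\times f'$.
Since $f\times f'$ is connected, $S$ is everything or empty.
\end{proof}

\section{One-Shot Algorithm}\label{sec:oneshot}

This section proves the main theorem.

\OneShot*

\paragraph*{Description of the algorithm.}
Choose one point in every face.
These points form the candidate set $C$, and those that lie in cells form the witness set $W$.
For $w\in W$, let
\begin{align*}
C^-(w)&=\{c\in C: \text{$c$ sees $w$ and $(c,w)$ is not grazing}\},\\
C^+(w)&=\{c\in C: \text{$c$ sees $w$ or $(c,w)$ is grazing}\}.
\end{align*}
In the terms of Lemma~\ref{lem:tri}, $c\in C^-(w)$ means that the faces of $c$ and $w$ are of the visible type, and $c\in C^+(w)$ means that they are not of the hidden type.
We solve the following integer program in variables $y_c,z_c\in\{0,1\}$, $c\in C$:
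\[
\text{minimize }\sum_{c\in C}(y_c+z_c)
\quad\text{subject to}\quad
\sum_{c\in C^-(w)}y_c\ge1
\ \text{ and }
\sum_{c\in C^+(w)}z_c\ge1
\quad\text{for all } w\in W.
\]
It is feasible, since $w\in C^-(w)\subseteq C^+(w)$.
Let $G^-=\{c:y_c=1\}$ and $G^+=\{c:z_c=1\}$.
The two halves of the program share no variable.
So $G^-$ is a smallest set that meets every $C^-(w)$, and $G^+$ is a smallest set that meets every $C^+(w)$.

If $|G^-|=|G^+|$, we return $G^-$.
Otherwise, we report that $P$ does not have vision-stability $\delta$.

\paragraph*{Correctness.}
The following lemma holds whether or not $P$ is vision-stable.

\begin{lemma}[Sandwich]\label{lem:sandwich}
The set $G^-$ guards $P$, and
\[
\opt(P,\delta)\le|G^+|\le\opt\le|G^-|\le\opt(P,-\delta).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tri}, every cell is contained in $\vis_\delta(c)$ for some $c\in G^+$, and in $\vis(c)$ for some $c\in G^-$.
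The cells are dense in $P$.
This shows that $G^-$ guards $P$ and gives the first and the third inequality.

For the other two, write $c(g)$ for the candidate in the face of a point $g$.
If $w\in\vis(g)$, then the faces of $g$ and $w$ are not of the hidden type, so $c(g)\in C^+(w)$.
Hence $g\mapsto c(g)$ maps an optimal guard set to a set that meets every $C^+(w)$.
If $w\in\vis_{-\delta}(g)$, then the type is neither hidden nor grazing, so $c(g)\in C^-(w)$.
Hence $g\mapsto c(g)$ maps an optimal set of diminished guards to a set that meets every $C^-(w)$.
\end{proof}

If $|G^-|=|G^+|$, then $G^-$ is a guard set of size $\opt$.
Otherwise, $\opt(P,\delta)<\opt(P,-\delta)$.
The answer is thus correct in both cases.

\paragraph*{Running time.}
We use three standard results.
\begin{itemize}
\item The polygon can be partitioned into at most $r+1$ convex pieces, by cutting along the angle bisector at each reflex vertex in turn~\cite{ORourke}.
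\item A plane sweep computes the subdivision induced by $s$ segments in $O((s+t)\log s)$ time, where $t$ is its complexity~\cite[Chapter~2]{BCKO}.
\item After $O(n\log n)$ preprocessing, the shortest path between two points of $P$ can be reported in $O(\log n)$ time plus constant time per turn~\cite{GH}. Stopping at the first turn, we can test in $O(\log n)$ time whether two points see each other.
\end{itemize}

First we count the faces.
Each line of $L$ meets $P$ in at most $r+1$ intervals, and so it carries $O(m)$ faces.
If $j$ pairs of lines cross in the interior of a convex piece, then $L$ cuts this piece into at most $1+m+j$ regions.
Summing over the pieces gives at most $(r+1)(m+1)+m^2$ cells.
Hence $|C|=O(m^2)$.

The lines, clipped to a bounding box, and the edges of $P$ induce a subdivision of complexity $O(n+m^2)$.
We compute it in $O((n+m^2)\log(n+m))$ time.
Its regions inside $P$ are the interiors of the cells, and in each we choose the average of the vertices.
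We find the other faces by walking along the lines.
Then we test all pairs of candidates for visibility, in $O(m^4\log n+n\log n)$ time.
Note that the reflex vertices are among the candidates.

It remains to find the grazing pairs.
For each reflex vertex $v$, we distribute the candidates that $v$ sees among the wedges at $v$, skipping those on a line of $L$ through $v$.
This takes $O(m)$ time per candidate, and $O(rm^3)\subseteq O(m^4)$ time in total.
For each wedge, we then list the pairs $(c,w)$ with $c$ in that wedge and $w$ in the opposite one.
By the next lemma, the lists have total length $O(m^4)$.

\begin{lemma}
A pair of points is grazing at no more than two reflex vertices.
\end{lemma}

\begin{proof}
Suppose $(c,w)$ is grazing at $v_1,v_2,v_3$.
For $i\neq j$, the line through $v_i$ and $v_j$ belongs to $L$, so it strictly separates $c$ from $w$.
Therefore the three paths $c\,v_i\,w$ meet only in their endpoints, and one of them runs inside the closed curve formed by the other two.
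This curve lies in the simple polygon $P$, so it encloses only interior points of $P$.
But each $v_i$ is on the boundary of $P$.
\end{proof}

Altogether, we build the integer program in $O(m^4\log n+n\log n)$ time, and $m^4=O(r^8+r^4/\delta^4)$.
This completes the proof of Theorem~\ref{thm:oneshot}. \qed

\medskip
Only the running time analysis used that $P$ is simple.
For a polygon with holes, the same integer program is correct, and it can be built in polynomial time by testing every pair directly.

\section{A Smaller Candidate Set}\label{sec:candidates}

By Lemma~\ref{lem:sandwich}, the set $C$ already satisfies the candidate set theorem of~\cite{HM}.
Here we show that the lines of $L_0$ are enough for that purpose.
This section is not needed for Theorem~\ref{thm:oneshot}.

\Candidates*

\begin{proof}
Define wedges, faces and grazing pairs with $L_0$ in place of $L$, and choose one candidate in every face.
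As $|L_0|=O(r/\delta)$, the construction of Section~\ref{sec:oneshot} yields $O(r^2/\delta^2)$ candidates in polynomial time.
Wedges may now contain reflex vertices.
However, the faces are still convex, the cells are still open and dense in $P$, and Lemma~\ref{lem:grazing} holds with the same proof.

Let $g\in P$, and let $c$ be the candidate in its face $f$.
Suppose that a point $x$ of some cell is seen by $g$ but not by $c$.
Then $g\neq c$, so $f$ contains no reflex vertex.
Let $g'$ be the last point of $\seg(g,c)\subseteq f$ such that $x$ sees all of $\seg(g,g')$.
Since $g'\ne c$, Lemma~\ref{lem:convex}(b) shows that $\seg(g',x)$ contains a reflex vertex $v$, which differs from $g'$ and $x$.
The point $x$ lies in a wedge at $v$.
The opposite wedge contains $g'$, and hence $g$.
The triangle $gg'x$ lies in $P$ and contains $v$, so $v$ sees $g$ and $x$.
By Lemma~\ref{lem:grazing}, we have $v\in R(g)$ and $x\in A(g,v,\delta)$.

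Thus, within the cells, $c$ sees every point of $\vis(g)\setminus\bigcup_{v\in R(g)}A(g,v,\delta)$.
As the cells are open in $P$ and $\vis(c)$ is closed, $c$ sees every point of $\vis_{-\delta}(g)$ that lies in a cell.
Now replace each guard of an optimal diminished solution by the candidate in its face.
The resulting set sees all cells, and hence all of $P$.
If $P$ has vision-stability $\delta$, its size is at most $\opt(P,-\delta)=\opt$.
\end{proof}

\end{document}
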